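\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Crystalline states at all large sizes in long-range glass models without quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact ground state energy density of the long-range Ising models with cosine and sine orthogonal coupling matrices. These models have been thought to follow the replica solution except at special, arithmetically selected sizes $N$. We prove instead that for every large $N$ there are Ising states whose energy approaches the spectral bound. For the bipartite cosine model the ground state energy per site tends to $-1$, while with random orthogonal couplings it stays above $-\sqrt{15}/4$ in the limit. It follows that the replica free energy is not the equilibrium one at any temperature below $T_x\approx0.178$, along any sequence of sizes, with or without a small random field. This range contains the whole glass phase. The low lying states have continuously variable overlaps and are joined by paths without extensive barriers.
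\end{abstract}

\maketitle

Long-range spin models with deterministic, rapidly oscillating couplings are among the simplest glasses without quenched disorder. Their theory rests on the hypothesis that such couplings act as random ones, so that the thermodynamics can be computed with replicas \cite{BM,MPR}. The hypothesis can be tested order by order at high temperature \cite{PP}. At low temperature it is much harder to test, because a few configurations adapted to the particular matrix may dominate the partition sum while leaving no trace in perturbation theory or in simulations.

Several lines of work bear on this question. First, Marinari, Parisi and Ritort \cite{MPR} replaced the sine and cosine matrices by a random orthogonal one. They noticed that the replacement fails for suitable primes $2N+1$, where the Legendre symbol gives a crystalline ground state. For generic $N$ they concluded from numerical data that the ground state energy tends to the replica value, and Ref.~\cite{PP} also argues that the crystal disappears. The crystal was later extended to products of a few large primes \cite{BGU}, still a set of sizes of zero density, and distant states of nearly equal energy were found by arithmetic methods \cite{DGGI}. Second, Ioffe and Lopatin \cite{IL} derived the replica free energy of a bipartite cosine model directly, using a weak random field to average over low lying states. They found that its one step replica symmetry breaking (1RSB) solution is stable above $T_{uns}\approx6.1\times10^{-3}$, and concluded that the method works at intermediate temperatures, including the glass transition. Third, there are now rigorous results. The free energy of the random model was obtained at high temperature \cite{BS} and recently at all temperatures \cite{OAIrom}. For delocalized deterministic matrices the replica formula has been proved when $\beta\|J\|<1/2$ \cite{FMWW}. None of these results determines the low temperature behavior of a deterministic model at generic $N$.

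Here we determine the ground state energy density for all large $N$ and show that no size escapes the crystal. This raises the temperature below which the solution of Ref.~\cite{IL} is known to fail in equilibrium from $T_{uns}$ to $T_x\approx0.178$, above both the static and the dynamical glass transitions. The idea is to replace the Legendre symbol by the powers $x^{ic}$, which the Fourier transform maps to powers at any size. We arrange them in a symmetric table whose rows add up to two-valued functions, each on its own group of sites. The coupling matrix transposes the table and adds a phase to each entry, and these phases can be tuned independently, much like those of Gauss sums \cite{Katz}.

Two auxiliary tools, the spreading of Fourier coefficients and the packing of intervals, are taken from the recent construction of flat Littlewood polynomials by OpenAI \cite{OAIflat}. That construction controls only the modulus of the Fourier transform of a sign sequence. This is not enough here: a sinusoidal local field of unit mean square gives the energy $-2\sqrt2/\pi\approx-0.90$, which is higher than the replica value. The table of powers and the tuning of its phases, which make the transform itself two-valued, are the new steps.

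We turn to the precise statement. The coupling matrices have the form
\begin{equation}
J_{mn}=\frac{2}{\sqrt L}\cos 2\pi\Bigl(\frac{mn}{L}-\phi\Bigr),
\label{J}
\end{equation}
where $m,n$ run over the $N$ points of $\mathbb Z+\kappa$ in $(0,L/2)$. The choice $L=2N$, $\kappa=1/2$, $\phi=0$ is the matrix of Ref.~\cite{IL} with $J_0=1$. The choice $L=2N+1$, $\kappa=0$, $\phi=1/4$ is the sine matrix of Refs.~\cite{MPR,BGU}. Both are symmetric and orthogonal, so $S\cdot JS\le N$ for Ising spins. We shall prove that in both cases
\begin{equation}
\lim_{N\to\infty}\ \frac1N\max_{S\in\{\pm1\}^N}S\cdot JS=1,
\label{main}
\end{equation}
{\it where $N$ runs through all integers.} The proof also covers $-J$ (add $1/2$ to $\phi$) and the case $L=2N+1$, $\kappa=\phi=0$, because orthogonality enters only through $\|J\|\le1$.

The model of Ref.~\cite{IL} has two sets of $N$ spins and the Hamiltonian
\begin{equation}
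{\cal H}=-S_1\cdot JS_2+h_1\cdot S_1+h_2\cdot S_2 .
\label{H}
\end{equation}
Its free energy per site is ${\cal F}_N=-(T/N)\ln Z$. At zero field, Eq.~(\ref{main}) says that the ground state energy is $-N+o(N)$. If $S$ is the maximizer in (\ref{main}), the field energy is nonpositive in one of the two states $S_1=S_2=\pm S$. Hence
\begin{equation}
{\cal F}_N(T)\le-1+o(1)
\label{upper}
\end{equation}
uniformly in the temperature and in the fields.

Below, $\ee(x)=\exp(2\pi ix)$ and $\overline x$ is the distance from $x$ to the nearest integer. The symbol $\|\cdot\|_2$ denotes the root mean square on the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. An integer vector is primitive if its components have no common divisor. We fix $0<\epsilon\le1/16$. Every object in the construction, except the matrices $C$ introduced later, is chosen independently of $N$.

{\it Waveform and windows.} We need two facts. They are variants of results in Ref.~\cite{OAIflat} and are proved in the Appendix.

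(i) There exist a dimension $d$, a finite set $A=-A$ of at least four primitive vectors in $\mathbb Z^d$, phases $\psi_{-a}=-\psi_a$, and a vector $v\in\mathbb R^d$ with $v_a\equiv a\cdot v\ne0$ and $\sum_{a\in A}|v_a|=1$, such that the real function
\begin{equation}
\Phi(\theta)=\sum_{a\in A}\sqrt{|v_a|}\;\ee(\psi_a+a\cdot\theta)
\label{Phi}
\end{equation}
obeys $\||\Phi|-1\|_2^2\le\epsilon$. We write $A_+=\{a\in A:v_a>0\}$.

(ii) For arbitrarily large $K$ there are points $\theta_1,\dots,\theta_M\in\mathbb T^d$, with $(1-\epsilon)K\le M\le K$, such that the closed intervals with centers $\overline{a\cdot\theta_j}$ and lengths $(1-\epsilon)v_a/K$, for $a\in A_+$ and $j\le M$, are disjoint and lie in $(0,1/2)$.

By uniform approximation we choose a trigonometric polynomial $P\ge(|\Phi|-1)^2$ with mean at most $2\epsilon$. We also choose a smooth even cutoff $0\le\chi\le1$, supported inside $(-1,1)$ and equal to $1$ on $[-1+\epsilon,1-\epsilon]$.

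Each $j$ will label a cluster of sites, and we omit this index when dealing with a single cluster. For a large number $\Lambda$ take $t\in\theta_j+\mathbb Z^d$ with each component within $1$ of that of $\Lambda v$. Put $t_a=a\cdot t$ and $\eta=(1-\epsilon)/(2K\Lambda)$. For $a\in A_+$ define a window and its cutoff by
\begin{equation}
I_a=[t_ae^{-\eta},t_ae^{\eta}],\qquad
\chi_a(x)=\chi\Bigl(\frac1\eta\ln\frac{x}{t_a}\Bigr).
\end{equation}
As $\Lambda\to\infty$ we have $t_a/\Lambda\to v_a$, and the ends of $I_a$ are $t_a\pm(1-\epsilon)v_a/(2K)+o(1)$. Moreover $t_a=a\cdot\theta_j$ modulo $1$ and $\sum_{A_+}v_a=1/2$. We can therefore fix $\Lambda$ so large that the following conditions hold.

(a) The windows of all clusters are disjoint and lie in $x>0$, and $x\mapsto\overline x$ maps their union one-to-one into $(0,1/2)$.

(b) In each cluster the windows have total length less than $1/(2K)$, and the intervals $|\ln(x/t_a)|\le(1-\epsilon)\eta$, on which $\chi_a=1$, have total length greater than $(1-2\epsilon)/(2K)$.

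(c) For $b\in A_+$ and $y\in I_b$,
\[
2\sum_{a\in A_+}\Bigl|\frac{\sqrt{v_bt_at_b}}{y}-\sqrt{v_a}\Bigr|<\epsilon .
\]
These conditions survive a small displacement of $t$. We use this freedom to make $k\cdot t\ne0$ for each of the finitely many nonzero frequencies $k$ of $P$.

The windows describe sites of the original model. Indeed, Eq.~(\ref{J}) makes sense for all $m,n\in\mathbb Z+\kappa$, and the substitutions $m\to m+L$ and $m\to-m$ multiply it by a sign independent of $n$. By (a), the points $m$ for which $m/L$ lies in a window correspond to distinct sites $L\,\overline{m/L}$. We relabel these sites by $m$ and absorb the signs in the spins. This leaves the form (\ref{J}) and all overlaps unchanged.

{\it Trial state.} Let $C$ be a real symmetric $d\times d$ matrix, one for each cluster, and put $c_{ab}=a\cdot Cb$. We assign to the window site $m$ the soft spin $f(m/L)$, where
\begin{align}
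f(x)&=\sum_{a\in A_+}\chi_a(x)\,\Phi\bigl((L\ln x)\,Ca\bigr)\nonumber\\
&=\sum_{a\in A_+}\sum_{b\in A}\chi_a(x)\sqrt{|v_b|}\;\ee(\psi_b+Lc_{ab}\ln x).
\label{f}
\end{align}
On sites outside the cluster $f=0$. This is the table mentioned above: $a$ labels the window and $b$ the harmonic.

At $C=tt^{T}$ we have $c_{ab}=t_at_b$. Since $\chi$ is even, this gives $\chi_a(c_{ab}/y)=\chi_b(y)$ for $a,b\in A_+$. By continuity and (c) there is a closed ball ${\cal B}$ of symmetric matrices, centered at $tt^T$, on which the following hold for $a,b\in A_+$. The numbers $c_{ab}$ are positive, $k\cdot Ca\ne0$ for the nonzero frequencies $k$ of $P$, the function $y\mapsto\chi_a(c_{ab}/y)$ is supported in $I_b$, and for $y\in I_b$
\begin{equation}
2\sum_{a\in A_+}\Bigl|\chi_a\Bigl(\frac{c_{ab}}y\Bigr)\frac{\sqrt{v_bc_{ab}}}{y}-\chi_b(y)\sqrt{v_a}\Bigr|<\epsilon .
\label{amp}
\end{equation}
All estimates in $L$ below are uniform for $C\in{\cal B}$.

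Because $f$ is real, the local field at the site $n=Ly$ is
\[
(Jf)_n=2\,{\rm Re}\,\frac{\ee(\phi)}{\sqrt L}\sum_{m\in\mathbb Z+\kappa}f(m/L)\,\ee(-my).
\]
Let $g$ be smooth with compact support in $x>0$. Poisson summation and stationary phase (see Appendix) give
\begin{align}
&\frac1{\sqrt L}\sum_{m\in\mathbb Z+\kappa}g\Bigl(\frac mL\Bigr)\,\ee\Bigl(Lc\ln\frac mL-my\Bigr)\nonumber\\
&\qquad\qquad=\sum_{l\in\mathbb Z}\ee(l\kappa)\,W(y+l)+O(1/L),
\label{sp}
\end{align}
where $W(Y)=0$ unless $cY>0$, in which case
\[
W(Y)=g\Bigl(\frac cY\Bigr)\frac{\sqrt{|c|}}{|Y|}\;
\ee\Bigl(Lc\ln\frac cY-Lc-\frac{\sgn c}8\Bigr).
\]
The error is uniform for bounded $y$ and for $c$ in a compact set not containing zero.

For the term $(a,\pm b)$ of (\ref{f}), with $b\in A_+$, the function $W$ is supported in $\pm I_b$. Suppose that $y$ lies in a window of any cluster. By (a), $y+l\in\pm I_b$ is possible only for the upper sign, $l=0$ and $y\in I_b$. Thus the field of one cluster on the sites of another is $O(1/L)$. On its own window $I_b$ the field is
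\begin{align}
(Jf)_n={}&2\,{\rm Re}\sum_{a\in A_+}\chi_a\Bigl(\frac{c_{ab}}y\Bigr)\frac{\sqrt{v_bc_{ab}}}{y}\;\ee(\Delta_{ab})\nonumber\\
&\times\ee(-\psi_a-Lc_{ab}\ln y)+O(1/L),
\label{field}
\end{align}
where, with $G(c)=c\ln c-c$,
\begin{equation}
\Delta_{ab}=LG(c_{ab})+\psi_a+\psi_b+\phi-\tfrac18 .
\label{Delta}
\end{equation}
Using $c_{ab}=c_{ba}$, the soft spin at the same site is
\begin{equation}
f(y)=2\,{\rm Re}\sum_{a\in A_+}\chi_b(y)\sqrt{v_a}\;\ee(-\psi_a-Lc_{ab}\ln y).
\label{spin}
\end{equation}
The oscillating factors in (\ref{field}) and (\ref{spin}) are identical, and the amplitudes agree by (\ref{amp}). It remains to bring the constants $\Delta_{ab}=\Delta_{ba}$ close to integers.

{\it Phase matching.} There is one condition for each unordered pair $\{a,b\}$ in $A_+$, including $a=b$. The conditions may far outnumber the entries of $C$. They can nevertheless be met to any accuracy, because $G$ is nonlinear and $L$ is large.

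The linear forms $C\mapsto a\cdot Cb$ of different unordered pairs are not proportional. To see this put $C=uu^T$. The polynomial $(a\cdot u)(b\cdot u)$ determines its linear factors up to order and scale, and parallel primitive vectors in $A_+$ are equal. Hence there is a symmetric matrix $D$ for which the ratios $d_{ab}/(t_at_b)$, with $d_{ab}=a\cdot Db$, are nonzero and all different; one only has to avoid finitely many hyperplanes.

Take integers $k_{ab}$, not all zero, and set
\[
\Gamma(C)=\sum_{\{a,b\}}k_{ab}\,G(c_{ab}).
\]
Along the line $C=tt^T+sD$ we have
\begin{equation}
\frac{d^2\Gamma}{ds^2}=\sum_{\{a,b\}}\frac{k_{ab}\,d_{ab}^2}{t_at_b+s\,d_{ab}} .
\end{equation}
The poles of this rational function are distinct, so it does not vanish identically. Thus $\Gamma$ is a nonconstant analytic function on ${\cal B}$, and its gradient vanishes only on a set of measure zero. For $C$ uniformly distributed in ${\cal B}$, the variable $\Gamma(C)$ therefore has a probability density. By the Riemann--Lebesgue lemma,
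\begin{equation}
\int_{\cal B}\ee\bigl(L\Gamma(C)\bigr)\,dC\to0\qquad(L\to\infty).
\end{equation}
This holds for every nonzero set of integers $k_{ab}$. By Weyl's criterion the joint distribution of the $\Delta_{ab}$ modulo $1$ tends to the uniform one. In particular, any neighborhood of zero has positive probability for {\it all} sufficiently large $L$. In each cluster we can then choose $C=C(L)\in{\cal B}$ so that $\max_{a,b}\overline{\Delta_{ab}}\to0$. No arithmetic property of $L$ has been used.

{\it Ground state.} Let $f^j$ be the function (\ref{f}) of cluster $j$ with this choice of $C$. For arbitrary signs $\tau_j=\pm1$ we now put $f=\sum_j\tau_jf^j$. Equations (\ref{amp}), (\ref{field}) and (\ref{spin}) show that, for large $N$,
\begin{equation}
|(Jf)_n-f_n|\le2\epsilon
\label{eig}
\end{equation}
at every window site. Define Ising spins by $S^\tau_m=\tau_j\sgn f^j_m$ in cluster $j$, with $\sgn0=1$, and by $S^\tau_m=1$ outside the windows.

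Let $\chi_m$ and $\Phi_m$ be the values at site $m$ of the cutoff and of the waveform in (\ref{f}), both taken to be zero outside the windows. Then
\begin{equation}
|S^\tau_m-f_m|\le(1-\chi_m)+\chi_m\bigl||\Phi_m|-1\bigr| .
\label{round}
\end{equation}
By (b) and $M\ge(1-\epsilon)K$, at least $(1-3\epsilon)N$ sites have $\chi_m=1$ when $N$ is large. The squares of the first term in (\ref{round}) thus sum to at most $3\epsilon N$.

For the second term we bound $(|\Phi|-1)^2$ by $P$. The mean of $P$ contributes at most $2\epsilon N$ to the sum of squares. Each nonzero frequency $k$ contributes $O(\sqrt L)$, by Eq.~(\ref{sp}) with $g=\chi_a^2$, $c=k\cdot Ca$ and $y=0$. This sum of squares is therefore also at most $3\epsilon N$ for large $N$, and
\begin{equation}
\|S^\tau-f\|\le4\sqrt{\epsilon N}.
\end{equation}

It follows that $\|f\|\le2\sqrt N$ and $\|f\|^2\ge(1-8\sqrt\epsilon)N$. Since $f$ vanishes outside the windows, Eq.~(\ref{eig}) gives
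\[
f\cdot Jf\ge\|f\|^2-4\epsilon N\ge(1-9\sqrt\epsilon)N .
\]
Replacing $f$ by $S^\tau$ changes the quadratic form by $(S^\tau-f)\cdot J(S^\tau+f)$, whose modulus is at most $12\sqrt\epsilon\,N$. We obtain
\begin{equation}
S^\tau\cdot JS^\tau\ge(1-21\sqrt\epsilon)N
\label{final}
\end{equation}
for all $2^M$ choices of $\tau$ and all sufficiently large $N$. As $\epsilon$ is arbitrary, Eq.~(\ref{main}) is proved.

{\it Comparison with the replica solution.} The paramagnetic free energy found in Ref.~\cite{IL} can be written as
\begin{equation}
\beta{\cal F}_p=\tfrac12\ln(1+\mu)-\mu-\ln4,\qquad \mu(1+\mu)=\beta^2 .
\label{Fp}
\end{equation}
Its entropy vanishes at $\mu=15$, that is, at $T_K=1/(4\sqrt{15})$, where ${\cal F}_p=-\sqrt{15}/4\approx-0.968$. The inequality ${\cal F}_p>-1$ is equivalent to
\begin{equation}
\sqrt{\mu(1+\mu)}-\mu+\tfrac12\ln(1+\mu)>\ln4 .
\end{equation}
The left side increases with $\mu$ and equals $\ln4$ at $\mu\approx5.15$. The inequality thus holds exactly for $T<T_x\approx0.178$. The same temperature is familiar from the crystal at prime sizes \cite{MPR,PP}.

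The static and dynamical transitions of Ref.~\cite{IL}, at $T_c\approx0.0646$ and $T_g\approx0.134$, both lie below $T_x$. The thermodynamic 1RSB solution given there joins ${\cal F}_p$ at $T_c$ and has positive entropy throughout its range of stability. Its free energy in that range is therefore at least ${\cal F}_p(T_c)\approx-0.968$. By Eq.~(\ref{upper}), the true free energy is lower by a finite amount than the paramagnetic value for $T_c\le T<T_x$, and than the 1RSB value wherever that solution is stable. Since (\ref{upper}) is uniform in the fields, this remains so if a random field is switched off after the limit $N\to\infty$.

Further steps of replica symmetry breaking cannot make the random model agree with the deterministic one. Let $J$ in (\ref{H}) be a Haar distributed orthogonal matrix, at zero field. For fixed spins, $u=S_1\cdot JS_2/N$ has density proportional to $(1-u^2)^{(N-3)/2}$. Hence
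\[
\frac1N\ln\langle Z\rangle\to\ln4+\max_u\bigl[\beta u+\tfrac12\ln(1-u^2)\bigr]=-\beta{\cal F}_p .
\]
Jensen's inequality, and the fact that the free energy of Ising spins decreases with $T$, give
\begin{equation}
\liminf_{N\to\infty}\langle{\cal F}_N^{\,\rm random}(T)\rangle\ge{\cal F}_p\bigl(\max(T,T_K)\bigr).
\end{equation}
The right side exceeds $-1$ for every $T<T_x$. For $T\le T_K$ the two models differ by at least $1-\sqrt{15}/4$ per site.

For the sine model, ${\cal H}=-S\cdot JS/2$, the random counterpart is a symmetric orthogonal matrix with equal fractions of eigenvalues $\pm1$. The density of $u$ is then $(1-u^2)^{N/4}$ to exponential accuracy. All the free energies above are halved and $T_x$ is unchanged.

Since ${\cal F}_p$ is analytic for $T>0$, any limit of ${\cal F}_N$ that equals ${\cal F}_p$ at high temperature must be singular at some $T\ge T_x$. At zero field we also have a bound opposite to (\ref{upper}). Summing over $S_2$, and using $\|JS_1\|^2=N$ and the concavity of $\ln\cosh\sqrt x$, we get ${\cal F}_N\ge-T\ln(4\cosh\beta)$. Every limit of the free energy is thus $-1+O(T)$ at low temperature.

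{\it Correlated states.} The 1RSB scheme assumes that different low lying states are uncorrelated \cite{IL}. The states $S^\tau$ do not have this property. By (b), for large $N$ each cluster has at most $N/K\le N/M$ sites, and at most $3\epsilon N$ sites belong to no cluster. Therefore
\begin{equation}
\Bigl|\frac{S^\tau\cdot S^{\tau'}}N-\frac1M\sum_{j=1}^M\tau_j\tau'_j\Bigr|\le6\epsilon .
\end{equation}
We may let $\epsilon\to0$ and $K\to\infty$ sufficiently slowly as $N$ grows. The correlation matrix of any finite family of random signs is then the limiting overlap matrix of states of energy $-N+o(N)$. In particular every overlap in $[-1,1]$ occurs. So does the triple $q_{12}=q_{23}=1/2$, $q_{13}=0$, which is not ultrametric.

These states are not separated by extensive barriers. Reverse one cluster spin by spin in both sets. Each intermediate $S_1$ and $S_2$ is within $2\sqrt{N/K}$ of $S^\tau$, so the energy changes by at most $4N/\sqrt K$. Repeating this step connects all the $S^\tau$ by paths along which the energy stays $-N+o(N)$.

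In summary, the cosine and sine models reach the spectral bound on the energy density at all large sizes, and below $T_x$ their equilibrium is not that of the random orthogonal model. Local stability of a replica solution does not detect this failure, and a weak random field does not remove it. We have not estimated the size beyond which (\ref{final}) holds. The construction suggests that it is very large, so there is no conflict with the numerical data of Refs.~\cite{MPR,IL}. The replica solution may also still describe the metastable branch reached on cooling. We leave open the exact free energy at positive temperature, including the position of the transition, and the question whether the number of states of energy $-N+o(N)$ can grow exponentially with $N$.

\onecolumngrid

\section*{Appendix. Waveform, packing and stationary phase.}

This Appendix proves statements (i) and (ii) and Eq.~(\ref{sp}). The first two proofs follow the methods of Ref.~\cite{OAIflat}: quadratic phases in extra variables with tuned curvatures for (i), and randomly shifted slots with a hypergraph matching for (ii). The mean square accuracy needed here allows some simplification.

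{\it Proof of (i).} Fix $\delta>0$ with $36\delta^2\le\epsilon$. The function $U(\theta)=\prod_{i=1}^r\sgn\cos2\pi\theta_i$ on $\mathbb T^r$ has modulus one. Its Fourier coefficients $U_b=U_{-b}$ are real and vanish unless all $b_i$ are odd, in which case $U_b^2=\prod_i4/(\pi b_i)^2$. The vectors divisible by an odd integer $p$ carry total weight $p^{-2r}$. The nonprimitive vectors thus carry at most $\sum_{p\ge3}p^{-2r}$, which tends to zero as $r$ grows. We can therefore fix $r\ge2$ and a finite set $B=\{\pm b^1,\dots,\pm b^R\}$ of distinct primitive vectors with $U_b\ne0$, such that the part of the Fourier series supported on $B$ is within $\delta$ of $U$ in the norm $\|\cdot\|_2$.

We next represent $U_b^2$ approximately as a product of linear forms. Choose $u_0$ with $b\cdot u_0\neq0$ on $B$. No two of the $b^j$ are parallel, so there are vectors $p_1,\dots,p_R$ such that $b^j\cdot p_i=0$ exactly when $i=j$. Put
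\[
u_j=p_j+s\,z_ju_0,\qquad
z_j=\frac{U_{b^j}^2}{(b^j\cdot u_0)^2\prod_{i\ne j}|b^j\cdot p_i|},\qquad j=1,\dots,R .
\]
Then $s^{-1}\prod_{i=0}^R|b\cdot u_i|\to U_b^2$ for each $b\in B$ as $s\to0^+$. We fix $s$ so small that these products are nonzero and the real polynomial
\[
V(\theta)=\sum_{b\in B}V_b\,\ee(b\cdot\theta),\qquad
V_b=\sgn U_b\,\Bigl(s^{-1}\prod_{i=0}^R|b\cdot u_i|\Bigr)^{1/2},
\]
satisfies $\|V-U\|_2\le2\delta$.

For large $\omega$ define a function on $\mathbb T^{r+R}$ by
\[
\widetilde V(\theta,y)=V\Bigl(\theta+\frac\omega2\sum_{i=1}^Ru_iy_i^2\Bigr),\qquad y\in[0,1)^R .
\]
Translation invariance in $\theta$ gives $\||\widetilde V|-1\|_2\le2\delta$. The Fourier coefficient of $\widetilde V$ at $(b,k)\in B\times\mathbb Z^R$ is
\[
V_b\prod_{i=1}^R{\cal I}(\omega\,b\cdot u_i,k_i),\qquad
{\cal I}(\lambda,k)=\int_0^1\ee(\lambda y^2/2-ky)\,dy .
\]
By Parseval's identity $\sum_k|{\cal I}(\lambda,k)|^2=1$. By the Fresnel integral, $|\lambda|^{1/2}|{\cal I}(\lambda,k)|\to1$ as $|\lambda|\to\infty$, uniformly for $k/\lambda$ in compact subsets of $(0,1)$. Consider the sequence equal to $|\lambda|^{-1/2}$ for $0<k/\lambda<1$ and to zero otherwise. Its norm tends to one, and so does its scalar product with $|{\cal I}(\lambda,\cdot)|$. The $\ell^2$ distance between the two sequences therefore tends to zero, and the same is true of their $R$-fold products.

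Let $A$ be the set of $(b,k)$ with $b\in B$ and $0<k_i/(\omega\,b\cdot u_i)<1$ for all $i$. It is finite and symmetric, and its elements are primitive because $b$ is. We discard the coefficients of $\widetilde V$ outside $A$. Inside $A$ we keep their phases and replace their moduli by
\[
|V_b|\prod_{i=1}^R|\omega\,b\cdot u_i|^{-1/2}
=\Bigl(\frac{|b\cdot u_0|}{s\,\omega^R}\Bigr)^{1/2}=|(b,k)\cdot v|^{1/2},
\qquad v=\Bigl(\frac{u_0}{s\,\omega^R},0\Bigr).
\]
A vanishing coefficient is given phase zero. For large $\omega$ the set $A$ has at least four elements, and the function changes by at most $\delta$ in norm. The result is real, has the form (\ref{Phi}), and its modulus is within $3\delta$ of one in the norm $\|\cdot\|_2$. Finally we rescale $v$ so that $\sum_A|v_a|=\|\Phi\|_2^2=1$, which changes the function by at most $3\delta$ more. This proves (i).

{\it Proof of (ii).} We use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. For each $R\ge2$ and $\delta>0$ there is $\alpha>0$ with the following property. Let nonnegative weights of total $w$ be placed on the $R$-element subsets of a finite set. Suppose that the subsets containing any one element have total weight at most $1$, and those containing any two distinct elements have total weight at most $\alpha$. Then there are at least $(1-\delta)w$ pairwise disjoint subsets of positive weight.

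Now write $A_+=\{a_1,\dots,a_R\}$ and $X_i=\overline{a_i\cdot\theta}$, with $\theta$ uniform on $\mathbb T^d$. The $X_i$ are uniform on $[0,1/2]$. They are pairwise independent, because two nonparallel integer forms map $\mathbb T^d$ onto $\mathbb T^2$ and preserve the uniform measure.

Let $K=Q^2$ with $Q$ a large integer, and divide $[0,1/2]$ into $Q$ equal cells. Consider the pattern of period $1/(2K)$ made of consecutive slots of types $i=1,\dots,R$ and lengths $v_{a_i}/K$. We lay it on each cell with an independent uniform shift. Each cell contains $Q$ periods, and at most $2Q$ slots in all are cut by cell boundaries. The core of a slot is the concentric open interval of length $\gamma/(2K)$, restricted to the cell, where $\gamma=2\epsilon\min_iv_{a_i}$. A closed interval of length $(1-\epsilon)v_{a_i}/K$ centered in the core of an uncut slot of type $i$ lies in the interior of that slot.

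Let $g_i$ equal $1/\gamma$ on the cores of type $i$ and zero elsewhere. Its average over the shifts at a fixed point is $1$, and so is its average over $[0,1/2]$ at fixed shifts. Define
\[
\rho_i(x)=\mathbb E_\theta\Bigl[\prod_{l\ne i}g_l(X_l)\Bigm|X_i=x\Bigr],\qquad
\delta_i=\mathbb E_\theta\bigl[g_i(X_i)\,|\rho_i(X_i)-1|\bigr].
\]
To compute $\rho_i^2$, take a second point $\theta'$, conditionally independent of $\theta$ given $X_i$ and with the same conditional law. The $2R-1$ variables $X_i$ and $X_l,X'_l$ $(l\ne i)$ are pairwise independent. They therefore fall in different cells except with probability $O(1/Q)$. When they do, the product of the corresponding factors $g$ has shift average $1$, and in all cases it is at most $\gamma^{1-2R}$. Averaging over both $\theta$ and the shifts, we find
\[
\mathbb E\,g_i\rho_i^2=1+O(1/Q),\qquad \mathbb E\,g_i\rho_i=1+O(1/Q),\qquad
\mathbb E\,g_i(\rho_i-1)^2=O(1/Q).
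\]
By the Cauchy--Schwarz inequality we can fix the shifts so that $\sum_i\delta_i=O(Q^{-1/2})$.

To each set of $R$ slots, one of each type, we assign the weight $K\gamma^{-R}$ times the probability that every $X_i$ lies in the core of its slot. The total weight is $K\,\mathbb E_\theta\,g_1\rho_1\ge K(1-\delta_1)$. A single core has probability at most $\gamma/K$. The weight through a slot of type $i$ equals $K/\gamma$ times the integral of $\rho_i$ over its core with respect to the law of $X_i$. Hence the excesses of these weights over $1$, summed over all slots, total at most $K\sum_i\delta_i=o(K)$. We remove the excesses by reducing weights, slot by slot, and lose only $o(K)$ in all. By pairwise independence, the weight through two distinct slots is at most $K\gamma^{-R}(\gamma/K)^2$, which tends to zero.

Kahn's theorem now gives $K-o(K)$ disjoint sets of slots. At most $2Q=o(K)$ of them contain a cut slot, and we discard these. Each remaining set has positive weight, so it is realized by some point $\theta_j$. Keeping at most $K$ of these points proves (ii).

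{\it Proof of Eq.~(\ref{sp}).} By Poisson summation the left side equals
\[
\sum_{l\in\mathbb Z}\ee(l\kappa)\,\sqrt L\int g(x)\,\ee\bigl(L[c\ln x-(y+l)x]\bigr)\,dx .
\]
Put $Y=y+l$. When $|Y|$ exceeds a fixed constant, the derivative of $c\ln x-Yx$ has modulus at least $|Y|/2$ on the support of $g$. Two integrations by parts then bound the term by $O(L^{-3/2}Y^{-2})$, which is summable in $l$. A bounded number of terms remain. In each of them the phase has at most one critical point, $x=c/Y$. Its value there is $c\ln(c/Y)-c$, and its second derivative $-c/x^2$ is bounded away from zero near the support of $g$. The stationary phase expansion, which is uniform on compact sets of the parameters $c$ and $Y$ (Sec.~7.7 of Ref.~\cite{Hormander}), gives $W(Y)+O(1/L)$ for such a term. Summing over $l$ yields Eq.~(\ref{sp}).

\end{document}
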